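\documentclass[aps,prl,preprint]{revtex4}
\usepackage{amsmath}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\ba{\begin{eqnarray}}
\def\ea{\end{eqnarray}}
\def\nn{\nonumber}
\def\bu{\mathbf{u}}
\def\bA{\mathbf{A}}
\def\bM{\mathbf{M}}
\def\bX{\mathbf{X}}
\def\bZ{\mathbf{Z}}
\def\bN{\mathbf{N}}
\def\bP{\mathbf{P}}
\def\bW{\mathbf{W}}
\def\bD{\boldsymbol{\Delta}}
\def\cA{{\cal A}}
\def\cB{{\cal B}}
\def\cC{{\cal C}}
\def\cD{{\cal D}}
\def\cS{{\cal S}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\tr{{\rm tr}\,}

\begin{document}

\title{\boldmath Testing for $\Delta I = 5/2$ in $B \to \rho\rho$
without flat triangles or narrow resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Non-closure of the $B\to\rho\rho$ isospin triangle has been proposed as
a signal of a $\Delta I=5/2$ amplitude. This signal needs an
accidentally flat triangle, and it can be imitated by the $I=1$
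amplitude that comes with the $\rho$ width. We remove both limitations.
At equal $\rho$ masses the triangle is always flat along a curve in the
angular distribution, with $\rho^0\rho^0$ as its longest side. The
corresponding inequality cannot be violated by $I=1$. It is necessary
and sufficient for the mass-integrated angular distributions to be
consistent with $\Delta I\le 3/2$, and its violation gives the best
possible lower bound on $|A_{5/2}/A_{3/2}|$. We also derive four sum
rules at equal masses, and an optimal inequality among $B\to4\pi$ event
counts which holds for any resonance content and is saturated by
$\rho\rho$.
\end{abstract}

\maketitle

The standard model (SM) attributes CP violation to a single phase of the
Cabibbo-Kobayashi-Maskawa matrix, an explanation which is tested by
overconstraining the unitarity triangle. The angle $\alpha$ of this
triangle is obtained mainly from $B\to\pi\pi$ and $B\to\rho\rho$, with
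isospin separating the tree from the penguin contributions
\cite{GL,Charles}. It is therefore important to check the isospin
relation itself against data.

Let us recall how this relation arises. For $\pi\pi$, or for one
polarization of two narrow $\rho$ mesons, the final state has $I=0$ or
$I=2$. Call the decay amplitudes $A_{+-}$, $A_{00}$ and $A_{+0}$, and let
$A_k$ be the reduced matrix element with $\Delta I=k$. In the conventions
of Ref.~\cite{BLS}, the two combinations free of $A_{1/2}$ are
\ba
N &\equiv& A_{+-}+\sqrt2 A_{00}
 = \sqrt{\frac32}\left(A_{3/2}-A_{5/2}\right) ~,\nn\\
P &\equiv& \sqrt2 A_{+0}
 = \sqrt{\frac32}\left(A_{3/2}+\frac23 A_{5/2}\right) ~.
\label{NP}
\ea
Four-quark $b\to d$ operators, in the SM or beyond it, have
$\Delta I\le3/2$. In the isospin limit we thus have $N=P$, and the
lengths
\be
a=|A_{+-}| ~,\qquad b=\sqrt2|A_{+0}| ~,\qquad c=\sqrt2|A_{00}|
\label{sides}
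\ee
are the sides of a triangle. Isospin breaking generates an $A_{5/2}$
\cite{Gardner,GZ}, and opens a gap
$\Delta\equiv P-N=(5/\sqrt6)A_{5/2}$.

Botella, London and Silva \cite{BLS} proposed to look for this gap. If
$b>a+c$, the triangle cannot close, and the ratio $y=A_{5/2}/A_{3/2}$
must obey
\be
|y| \ge \frac{3(b-a-c)}{3b+2a+2c} ~.
\label{old}
\ee
They found a statistically insignificant hint of this in $B\to\rho\rho$.
They also noted that a small $A_{5/2}$ shows up in this way only if the
triangle happens to be nearly flat. Their other test requires the
mixing-induced asymmetry $S_{00}$. For $\pi^0\pi^0$ this has just been
measured, with an uncertainty of about $0.8$ \cite{S00}.

In $B\to\rho\rho$ there is a further difficulty. Two $\rho$ mesons with
different invariant masses can have $I=1$ \cite{FLNQ}. This adds to the
$\rho^+\rho^0$ and $\rho^+\rho^-$ rates, at an expected level of
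$(\Gamma_\rho/m_\rho)^2\simeq0.04$, and can produce $b>a+c$ with isospin
exactly conserved. The known remedies are to vary the mass bands
\cite{FLNQ,GRwidth}, to add an $I=1$ parameter to the fit
\cite{FLNQ,Charles}, or to model it in an amplitude analysis
\cite{Dalseno}. Each requires the $I=1$ amplitude to be determined or
made negligible.

Our starting point is that the triangle can be drawn at each value of the
decay angles, and that its shape changes greatly from one angle to
another. Isospin bounds at fixed angle and polarization are an old idea
in pion-nucleon scattering \cite{piN}. In $B\to\rho\rho$ the idea leads
to four results which, to our knowledge, are new:
\begin{enumerate}

\item if $A_{5/2}=0$, then $c\le a+b$ at every angle, however large the
$I=1$ amplitudes and however wide the mass window. A violation gives a
lower bound on $|y|$, Eq.~(\ref{bound}).

\item this bound is always attained. In particular, if $c\le a+b$ at
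every angle, the mass-integrated angular distributions can be reproduced
with $A_{5/2}=0$, even if $b>a+c$.

\item at equal $\rho$ masses the inequality is saturated along a curve,
whatever the shapes of the three transversity triangles. The test is
therefore generically of first order in $A_{5/2}$. There are also four
sum rules, which are sensitive to every first-order effect of $A_{5/2}$
other than two rephasings.

\item there is an optimal inequality among $B\to4\pi$ event counts,
Eq.~(\ref{fourpi}), which needs no separation of partial waves. It too
is saturated by $\rho\rho$.

\end{enumerate}
None of these uses $S_{00}$, the value of $\alpha$, or any assumption
about weak phases. The tests are compared in Table~\ref{tests}.

\begin{table}[ht]
\caption{Tests for $\Delta I=5/2$. The first two columns show whether a
false signal can be produced by the $I=1$ $\rho\rho$ amplitudes, or by
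other partial waves left in the sample. The last shows whether
sensitivity to a small $A_{5/2}$ requires a flat transversity triangle.}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & $I=1$ & other waves & needs flatness \\
\hline
$b\le a+c$, Ref.~\cite{BLS} & yes & yes & yes \\
$c\le a+b$ at each angle & no & yes & no \\
$\det H(t)=0$ at equal masses, Eq.~(\ref{H}) & no & yes & no \\
$c\le\Phi(a+s,b)$, Eq.~(\ref{fourpi}) & no & no & no \\
\end{tabular}
\end{ruledtabular}
\label{tests}
\end{table}

We begin with the kinematics. Label the pions $1,\dots,4$, and consider
the partial wave in which the pairs $(12)$ and $(34)$ are both in a $P$
wave. Each pair then has isospin 1, whatever its mass, and we call this
wave $\rho\rho$. Let $\mathbf{n}$ be the direction of the first pair in
the $B$ rest frame, and let $\mathbf{k}_1$ and $\mathbf{k}_3$ be the
directions of pions 1 and 3 in the rest frames of their pairs. Denote
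their polar angles from $\mathbf{n}$ by $\theta_1$ and $\theta_3$, and
their relative azimuth by $\phi$. For pairs of charges $i$ and $j$ the
amplitude is $\bu\cdot\bM_{ij}(m_{12},m_{34})$, where
\be
\bu=\left(\cos\theta_1\cos\theta_3,\;
\frac{\sin\theta_1\sin\theta_3\cos\phi}{\sqrt2},\;
\frac{\sin\theta_1\sin\theta_3\sin\phi}{\sqrt2}\right) ~,
\label{u}
\ee
and $\bM=(M_0,M_\parallel,iM_\perp)$ collects the transversity amplitudes
\cite{Dunietz}. Dot products involve no complex conjugation. Note that
$\bu$ is real, and that every direction in three dimensions is reached
for some angles.

The exchange of the two pairs
($\mathbf{k}_1\leftrightarrow\mathbf{k}_3$, $\mathbf{n}\to-\mathbf{n}$)
leaves $\bu$ unchanged. Bose symmetry thus gives
$\bM_{ij}(m_{12},m_{34})=\bM_{ji}(m_{34},m_{12})$. We define
\be
\bA_{+-},\,\bA'_{+-}=\frac{\bM_{+-}\pm\bM_{-+}}{\sqrt2} ~,\qquad
\bA_{+0},\,\bA'_{+0}=\frac{\bM_{+0}\pm\bM_{0+}}{\sqrt2} ~,\qquad
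\bA_{00}=\bM_{00} ~.
\ee
The unprimed amplitudes have $I=0,2$, and obey Eq.~(\ref{NP}) as a vector
equation at all masses. The primed amplitudes have $I=1$, and are odd
under $m_{12}\leftrightarrow m_{34}$. Since both $\Delta I=1/2$ and
$\Delta I=3/2$ can lead to $I=1$, they are unrelated to each other
\cite{FLNQ}. It is convenient to write $\bX=\bA_{+-}$ and
$\bZ=\sqrt2\bA_{00}$, so that $\bN=\bX+\bZ$.

Now choose any mass window symmetric under
$m_{12}\leftrightarrow m_{34}$, the same for all channels. Let $\|f\|^2$
be the phase-space integral of $|f|^2$ over the half with
$m_{12}>m_{34}$. The three angular distributions are proportional to
\ba
a^2(\bu) &=& \|\bu\cdot\bX\|^2+\|\bu\cdot\bA'_{+-}\|^2
 \equiv \bu^T G_a\bu ~,\nn\\
b^2(\bu) &=& \|\bu\cdot\bP\|^2+2\|\bu\cdot\bA'_{+0}\|^2
 \equiv \bu^T G_b\bu ~,\nn\\
c^2(\bu) &=& \|\bu\cdot\bZ\|^2 \equiv \bu^T G_c\bu ~.
\label{G}
\ea
These generalize Eq.~(\ref{sides}). Each $G$ is a real, positive
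semidefinite $3\times3$ matrix, whose entries are the six usual angular
coefficients. We have in mind one flavor, $B$ or $\bar B$, so that the
neutral modes must be tagged. The inequalities below also hold for
CP-averaged rates, since one may include a sum over flavors in
$\|\cdot\|$.

The $I=1$ terms can only increase $a$ and $b$, and they do not enter $c$.
From $\bZ=\bN-\bX$ we obtain $c\le a+\|\bu\cdot\bN\|$. If $A_{5/2}=0$,
then $\bN=\bP$, and so
\be
c(\bu)\le a(\bu)+b(\bu) ~.
\label{main}
\ee
In general, the size of the $\Delta I=5/2$ amplitude at a given angle is
$\epsilon(\bu)=\|\bu\cdot\bA_{5/2}\|/\|\bu\cdot\bA_{3/2}\|$, which
reduces to $|y|$ for a narrow window. Eq.~(\ref{NP}) gives
\be
\|\bu\cdot\bN\|\le\sqrt{\frac32}\,(1+\epsilon)\|\bu\cdot\bA_{3/2}\| ~,
\qquad
b\ge\sqrt{\frac32}\left(1-\frac23\epsilon\right)\|\bu\cdot\bA_{3/2}\| ~.
\ee
For $\epsilon<3/2$ it follows that
$(c-a)(1-2\epsilon/3)\le(1+\epsilon)b$. Hence, wherever Eq.~(\ref{main})
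is violated,
\be
\epsilon(\bu)\ge\frac{3(c-a-b)}{3b+2c-2a} ~.
\label{bound}
\ee
The right-hand side never exceeds $3/2$, so this holds for
$\epsilon\ge3/2$ as well. This is our first result.

We now show that nothing stronger can be deduced from the three matrices.
Let $\epsilon_0$ be the supremum of the right-hand side of
Eq.~(\ref{bound}) over the angles at which Eq.~(\ref{main}) is violated,
with $\epsilon_0=0$ if there are none. We will construct amplitudes which
reproduce $G_a$, $G_b$ and $G_c$ exactly, and which have
\be
\bA_{5/2}=-\epsilon_0\,\bA_{3/2}
\label{attain}
\ee
at all masses. Suppose first that $\epsilon_0<3/2$, and put
$k=(1+\epsilon_0)/(1-2\epsilon_0/3)$. Then $c\le a+kb$ for all $\bu$, and
Eq.~(\ref{attain}) is equivalent to $\bP=\bN/k$. What we need is a real
$3\times3$ matrix $F$ such that
\be
G_a\succeq F G_c F^T ~,\qquad k^2G_b\succeq(1-F)\,G_c\,(1-F)^T ~,
\label{F}
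\ee
where $\succeq$ means that the difference is positive semidefinite.

The existence of $F$ follows from a separation argument. Consider the set
$K$ of pairs $(G,G')$ of symmetric matrices for which
$G\succeq FG_cF^T$ and $G'\succeq(1-F)G_c(1-F)^T$ for some $F$. This set
is convex, because $\bu^TFG_cF^T\bu$ is a convex function of $F$. It is
closed, because $FG_c^{1/2}$ stays bounded along any convergent sequence
in $K$. If $(G_a,k^2G_b)$ were not in $K$, there would be symmetric
matrices $\Lambda$ and $\Lambda'$ with
\be
\tr(\Lambda G_a)+k^2\,\tr(\Lambda' G_b)<\tr(\Lambda G)+\tr(\Lambda' G')
\label{sep}
\ee
for all $(G,G')$ in $K$. Adding positive matrices to $G$ and $G'$ does
not take us out of $K$, so $\Lambda$ and $\Lambda'$ must be positive
semidefinite. Two such matrices can be diagonalized together by a
congruence:
\be
\Lambda=\sum_{i=1}^3\lambda_i\bu_i\bu_i^T ~,\qquad
\Lambda'=\sum_{i=1}^3\lambda'_i\bu_i\bu_i^T ~,
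\ee
where $\lambda_i,\lambda'_i\ge0$ and the $\bu_i$ form a real basis. Write
$a_i=a(\bu_i)$, and so on. Define $F$ by $\bu_i^TF=f_i\bu_i^T$, with
$f_i=a_i/(a_i+kb_i)$. (If the denominator vanishes, so does $c_i$, and we
take $f_i=0$.) Then $f_ic_i\le a_i$ and $(1-f_i)c_i\le kb_i$. For
$G=FG_cF^T$ and $G'=(1-F)G_c(1-F)^T$, the right-hand side of
Eq.~(\ref{sep}) is
\be
\sum_i\left[\lambda_if_i^2+\lambda'_i(1-f_i)^2\right]c_i^2
\le\sum_i\left[\lambda_ia_i^2+\lambda'_ik^2b_i^2\right] ~.
\ee
The last sum is the left-hand side of Eq.~(\ref{sep}), which is a
contradiction. Thus $F$ exists.

Let $\mathbf{h}$ be a vector of three real orthonormal functions of the
masses, even under their exchange, and let $\mathbf{h}'$ be a similar
vector of odd functions. The required amplitudes are
\ba
&&\bZ=G_c^{1/2}\,\mathbf{h} ~,\qquad \bX=-F\bZ ~,\qquad
\bP=(1-F)\bZ/k ~,\nn\\
&&\bA'_{+-}=\left[G_a-FG_cF^T\right]^{1/2}\mathbf{h}' ~,\nn\\
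&&\sqrt2\bA'_{+0}
=\left[G_b-k^{-2}(1-F)G_c(1-F)^T\right]^{1/2}\mathbf{h}' ~.
\ea
They satisfy Eqs.~(\ref{G}) and (\ref{attain}). The remaining case,
$\epsilon_0=3/2$, is covered by the same formulas with $F=0$ and $1/k=0$.
This proves our second result. Of the three triangle inequalities, only
Eq.~(\ref{main}) survives when the $I=1$ amplitudes are unknown, and it
contains all the information that the three matrices carry about
$\Delta I=5/2$.

At first sight Eq.~(\ref{main}) looks useless, since $\rho^0\rho^0$ has
by far the smallest branching ratio. To see that it is not, take a single
flavor at $m_{12}=m_{34}$, where the $I=1$ amplitudes vanish. For real
$t$, define
\be
\bW(t)=\bX+t\bZ ~,\qquad \bu(t)=\re\bW(t)\times\im\bW(t) ~.
\label{curve}
\ee
The vector $\bu(t)$ is real, so its direction corresponds to physical
decay angles. It also satisfies $\bu(t)\cdot\bW(t)=0$. Writing
$\ell(t)=\bu(t)\cdot\bZ$, we find
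\be
\bu(t)\cdot\bX=-t\,\ell(t) ~,\qquad \bu(t)\cdot\bN=(1-t)\,\ell(t) ~.
\label{flat}
\ee
If $A_{5/2}=0$, then for $0\le t\le1$ we have $a=tc$ and $b=(1-t)c$. The
triangle is exactly flat, with $\rho^0\rho^0$ as its longest side. The
curve runs from a zero of the $\rho^+\rho^-$ distribution to a zero of
the $\rho^+\rho^0$ distribution. (If $\bu(t)$ vanishes, one may use any
real vector orthogonal to $\re\bW$ and $\im\bW$.)

The $t^2$ term of $\bu(t)$ is orthogonal to $\bZ$, so that
$\ell(t)=\ell_0+\ell_1t$. From here on we assume that
$\im(\ell_0\ell_1^*)\ne0$. This polynomial condition holds in the example
below, and hence for generic amplitudes. It ensures that $c\neq0$ along
the curve. With $A_{5/2}$ present, Eqs.~(\ref{NP}) and (\ref{flat}) give,
for $0<t<1$,
\be
\frac{c-a}{b}=\frac{|1-y|}{|1+2y/3|}=1-\frac53\,\re y+O(y^2) ~,
\label{linear}
\ee
where $y=\bu\cdot\bA_{5/2}/\bu\cdot\bA_{3/2}$ is evaluated on the curve.
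Eq.~(\ref{main}) is therefore violated by an arbitrarily small $A_{5/2}$,
provided that $\re y<0$ somewhere on the curve. By continuity, the
violation persists in a small enough mass window. A wider window may
dilute the signal, but cannot create one.

As an illustration, take
\be
\bX=(5,\,1,\,i) ~,\qquad \bZ=(i,\,-i/2,\,1/2) ~.
\ee
The longitudinal fractions are $0.93$ and $0.67$, similar to those
measured \cite{BelleIIrho,GRdata}. For $A_{5/2}=0$, all three
transversity triangles are right-angled. Here
\be
\bu(t)=\left(1+\frac{t^2}{4},\;\frac{t^2}{2}-5,\;-\frac{7t}{2}\right) ~,
\qquad \ell(t)=\frac72\left(i-\frac t2\right) ~.
\ee
Now let $\bA_{5/2}=-\epsilon\bA_{3/2}$, so that $\bP=\bN/k$ with
$k=(1+\epsilon)/(1-2\epsilon/3)$. All three transversity triangles still
close for $1\le k\le\sqrt{26}/4$, that is, up to $\epsilon\simeq0.15$,
and the test of Ref.~\cite{BLS} sees nothing. However, at $\bu=(1,-5,0)$
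we have $a=0$, $c=7/2$ and $b=7/(2k)$. Eq.~(\ref{bound}) then returns the
exact value of $\epsilon$, however small.

At equal masses the inequality can be strengthened to equalities, which
are sensitive to both signs of $A_{5/2}$. Consider the measurable matrix
\be
H(t)\equiv(1-t)\,G_a+t\,G_b-t(1-t)\,G_c
=\re(\bW\bW^\dagger)+t\,\re(\bP\bP^\dagger-\bN\bN^\dagger) ~.
\label{H}
\ee
Each $G$ now has rank at most 2, so $\det H(t)$ is $t(1-t)$ times a cubic
polynomial. If $A_{5/2}=0$, then $H(t)$ also has rank at most 2, and all
four coefficients of the cubic vanish. These are the four sum rules. To
find how they are broken, note that the adjugate of
$\re(\bW\bW^\dagger)$ is $\bu(t)\bu(t)^T$. With $\bP=\bN+\bD$,
Eq.~(\ref{flat}) gives
\be
\det H(t)=2t(1-t)\,q(t)+O(\Delta^2) ~,\qquad
q(t)=\re\!\left[\left(\bu(t)\cdot\bD\right)\ell(t)^*\right] ~.
\label{det}
\ee

Which $\bD$ give $q\equiv0$? The map
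$\mathbf{v}\mapsto\bu(t)\cdot\mathbf{v}$ sends the real and imaginary
parts of $\bZ$ and $\bX$ to $\re\ell$, $\im\ell$, $-t\,\re\ell$ and
$-t\,\im\ell$. These span all quadratic polynomials, so the map is
invertible. Since the polynomials $\ell$ and $\ell^*$ have different
zeros, $q\equiv0$ requires that $\ell$ divide $\bu(t)\cdot\bD$. The
quotient must be imaginary for real $t$, and so equals $i(\mu-\nu t)$
with $\mu$ and $\nu$ real. By Eq.~(\ref{flat}),
\be
\bD=i\mu\bZ+i\nu\bX ~.
\ee
To first order this says that $\bP=e^{i\nu}\bX+e^{i\mu}\bZ$. It is a
rephasing of the two neutral channels, which no flavor-specific rate can
detect. The four sum rules are thus independent, and they probe four of
the six real parameters in $\bA_{5/2}$, which is the most that such rates
allow. Moreover, $\re y$ on the curve has the sign of $q(t)$, and a
nonzero cubic cannot vanish on an interval. For any other $\bD$, at least
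one of $\pm\bD$ therefore violates Eq.~(\ref{main}) at first order. This
completes our third result.

So far the $\rho\rho$ wave has been assumed to be separated from
$\rho f_0$, $f_0f_0$ and the other waves, which in practice requires a
model. We now drop this assumption. Let $M(q_1q_2q_3q_4)$ be the full
amplitude for pions of charges $q_i$ at a given point of phase space.

An amplitude with $\Delta I\le3/2$ leads only to final states with
$I\le2$. Any such four-pion state is a sum of states in which two of the
pions form an isosinglet. Indeed, a state orthogonal to all of these is a
completely traceless tensor of rank 4. In three dimensions such tensors
exist only for the Young diagrams $[4]$ and $[3,1]$, and have $I=4$ and
$I=3$ \cite{Hamermesh} (see Ref.~\cite{Pais} for the classification of
multipion states). We may therefore write
\ba
M(q_1q_2q_3q_4)&=&\sigma_{12}\,g_1(q_3q_4)+\sigma_{34}\,g_2(q_1q_2)
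+\sigma_{14}\,g_3(q_3q_2)+\sigma_{23}\,g_4(q_1q_4)\nn\\
&&+\;\sigma_{13}\,g_5(q_2q_4)+\sigma_{24}\,g_6(q_1q_3) ~.
\ea
Here $\sigma_{ij}$ is the singlet wave function: it equals $1$ for
$(q_iq_j)=(+-)$ or $(-+)$, $-1$ for $(00)$, and $0$ otherwise. Attaching
a singlet pair commutes with isospin. Each $g_j$ can thus be taken to be
a $\Delta I\le3/2$ amplitude for two distinguishable isovectors, whose
only constraint is the pentagon relation \cite{LNQS}
\be
g_j(+-)+g_j(-+)+2g_j(00)=\sqrt2\left[g_j(+0)+g_j(0+)\right] ~.
\label{pentagon}
\ee

\begin{table}[ht]
\caption{Four-pion amplitudes for $\Delta I\le3/2$. The sums run over
$j=1,\dots,4$; $g_5$ and $g_6$ do not contribute. The first three blocks
are $B^0$ decays, and the last is a $B^+$ decay.}
\begin{ruledtabular}
\begin{tabular}{cll}
$\cC$ & $M({+}{-}{+}{-})=\sum_j g_j(+-)$
      & $M({-}{+}{-}{+})=\sum_j g_j(-+)$\\
\hline
$\cA$ & $M({+}00{-})=g_3(00)-g_4(+-)$
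      & $M({-}00{+})=g_3(00)-g_4(-+)$\\
      & $M(0{-}{+}0)=g_4(00)-g_3(+-)$
      & $M(0{+}{-}0)=g_4(00)-g_3(-+)$\\
\hline
$\cS$ & $M({+}{-}00)=g_1(00)-g_2(+-)$
      & $M({-}{+}00)=g_1(00)-g_2(-+)$\\
      & $M(00{+}{-})=g_2(00)-g_1(+-)$
      & $M(00{-}{+})=g_2(00)-g_1(-+)$\\
\hline
$\cB$ & $M({+}{-}{+}0)=g_1(+0)+g_4(+0)$
      & $M({-}{+}0{+})=g_1(0+)+g_3(0+)$\\
      & $M({+}0{+}{-})=g_2(+0)+g_3(+0)$
      & $M(0{+}{-}{+})=g_2(0+)+g_4(0+)$\\
\end{tabular}
\end{ruledtabular}
\label{amps}
\end{table}

The amplitudes that we need are shown in Table~\ref{amps}. In each block,
multiply the right-hand column by $\pm1$ and average over all the
entries. Call the results $\cC_\pm$, $\cA_\pm$, $\cS_\pm$ and $\cB_\pm$.
With $g=g_1+\dots+g_4$, the table gives
\ba
&&\cC_\pm=\frac{g(+-)\pm g(-+)}{2} ~,\qquad
\cB_+=\frac{g(+0)+g(0+)}{4} ~,\nn\\
&&\cA_++\cS_+=\frac{2g(00)-g(+-)-g(-+)}{4} ~,\qquad
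\cA_-+\cS_-=\frac{g(-+)-g(+-)}{4} ~.
\ea
Using Eq.~(\ref{pentagon}), we obtain two exact relations:
\ba
\cD_+&\equiv&\sqrt2\,\cB_+-\cC_+-\cA_+-\cS_+=0 ~,\nn\\
\cD_-&\equiv&-\,\cC_--2\cA_--2\cS_-=0 ~.
\label{D}
\ea
Only transitions with $\Delta I\ge5/2$ can contribute to $\cD_\pm$.

Let $R$ be any region of phase space which is invariant under the two
double exchanges $(1\leftrightarrow2,\,3\leftrightarrow4)$ and
$(1\leftrightarrow3,\,2\leftrightarrow4)$. A bin in $\bu$, with a
symmetric mass window, is an example. From now on $\|f\|^2$ is the
integral of $|f|^2$ over $R$. By Bose symmetry, all the entries in one
block of Table~\ref{amps} have the same norm. We define
\be
c=\|M({+}{-}{+}{-})\| ~,\quad a=\|M({+}00{-})\| ~,\quad
s=\|M({+}{-}00)\| ~,\quad b=\sqrt2\,\|M({+}{-}{+}0)\| ~.
\ee
Each squared norm is a partial rate. An event is counted once for every
labeling of its pions which has the stated charges and lies in $R$. If
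only the $\rho\rho$ wave contributes, then $s=0$, and $a$, $b$, $c$
reduce to the binned form of Eq.~(\ref{G}), up to a common factor. In
that case $\cD_-=0$ and $\cD_+\propto\bu\cdot\bA_{5/2}$.

The definitions imply
\ba
&&\|\cC_+\|^2+\|\cC_-\|^2=c^2 ~,\qquad
\|\cA_+\|^2+\|\cA_-\|^2\le a^2 ~,\nn\\
&&\|\cS_+\|^2+\|\cS_-\|^2\le s^2 ~,\qquad \sqrt2\,\|\cB_+\|\le b ~.
\label{Bessel}
\ea
Put $w=a+s$ and $w_\pm=\|\cA_\pm+\cS_\pm\|$. The triangle inequality
gives $w_+^2+w_-^2\le w^2$. Eq.~(\ref{D}) then yields
\be
c^2\le(w_++b)^2+4w_-^2\le(w_++b)^2+4(w^2-w_+^2) ~.
\label{step}
\ee
On $0\le w_+\le w$, the right-hand side is largest at $w_+=\min(w,b/3)$.
Hence
\be
c\le\Phi(a+s,\,b) ~,\qquad
\Phi(w,b)=\left\{
\begin{array}{ll}
w+b ~, & b\ge3w ~,\\[1mm]
2\sqrt{w^2+b^2/3} ~,\quad & b\le3w ~.
\end{array}\right.
\label{fourpi}
\ee
For a general amplitude, the same argument applies to $\cC_\pm+\cD_\pm$
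in place of $\cC_\pm$. A violation of Eq.~(\ref{fourpi}) therefore proves
the presence of $\Delta I\ge5/2$, with
\be
\left(\|\cD_+\|^2+\|\cD_-\|^2\right)^{1/2}\ge c-\Phi(a+s,\,b) ~.
\label{Dbound}
\ee
No resonance model has been used. Even so, for $s=0$ and $b\ge3a$ we
recover Eq.~(\ref{main}) with no loss. By Eq.~(\ref{flat}), $b\ge3a$
holds on the part $0\le t\le1/4$ of the flat curve. There, in the limit
of small bins, a pure $\rho\rho$ amplitude saturates Eq.~(\ref{fourpi}).

Eq.~(\ref{fourpi}) is the only constraint on these four rates, provided
that $R$ contains an open set of points whose images under the other 20
permutations lie outside $R$. To see this, choose the $g_j$ to be
constant near one such point, extend the amplitude by Bose symmetry, and
set it to zero elsewhere. Normalize the resulting volume in $R$ to 1.
Take $g_1=g_2$, $g_3=g_4$ and $g_j(+0)=g_j(0+)$. Then all of
Eqs.~(\ref{Bessel}) are equalities, while $\cA_\pm$, $\cS_\pm$ and
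$\cB_+$ remain arbitrary. The choice
\be
(\cA_+,\cA_-)=-a\,(\cos\psi,\sin\psi) ~,\quad
(\cS_+,\cS_-)=-s\,(\cos\psi,\sin\psi) ~,\quad \sqrt2\,\cB_+=b ~,
\ee
with $w\cos\psi=\min(w,b/3)$, gives $c=\Phi$. To reach any smaller $c$,
scale this solution down, and then restore $s$, $a$ and $b$ with three
$I=1$ amplitudes. These are the parts of $g_1-g_2$ and of $g_3-g_4$ which
are odd under $(+-)\leftrightarrow(-+)$, and a common value of
$g_j(+0)-g_j(0+)$. Each raises one rate without changing the other three.
Finally, if $c>\Phi$, one attains Eq.~(\ref{Dbound}) by rescaling only
the $\pi^+\pi^-\pi^+\pi^-$ amplitudes of the solution with $c=\Phi$. This
establishes our fourth result.

We note in passing that there is an intermediate option. Suppose that $R$
is also invariant under $3\leftrightarrow4$. Subtract from $\cD_+=0$ the
same relation with $q_3$ and $q_4$ exchanged. The term $\cS_+$ cancels,
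and we find $c_{\rm odd}\le a+b$. Here $c_{\rm odd}$ is the norm of
$[M({+}{-}{+}{-})+M({-}{+}{-}{+})-M({+}{-}{-}{+})-M({-}{+}{+}{-})]/4$,
which contains the $\rho^0\rho^0$ wave. In this form the all-charged mode
needs an amplitude analysis, but the modes with neutral pions need only
be counted.

Turning to the data, we use the CP-averaged longitudinal branching ratios
compiled in Ref.~\cite{GRdata}. In units of $10^{-6}$, and corrected for
the $B^+$ lifetime, they are $27.42\pm1.95$, $21.18\pm1.71$ and
$0.67\pm0.12$ for $\rho^+\rho^-$, $\rho^+\rho^0$ and $\rho^0\rho^0$. Thus
\be
a=5.24\pm0.19 ~,\qquad b=6.51\pm0.26 ~,\qquad c=1.16\pm0.10 ~,
\ee
and $b-a-c=0.11\pm0.34$. The central values still fail to close in the
direction noticed in Ref.~\cite{BLS}, and Eq.~(\ref{old}) would give
$|y|\ge0.01\pm0.03$. However, an $I=1$ contribution of
$1-(a+c)^2/b^2\simeq3.5\%$ to the $\rho^+\rho^0$ rate accounts for the
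excess, and this is just the expected size. By our second result, more
precise values of these three numbers could not by themselves turn the
excess into evidence for $\Delta I=5/2$.

Locating the flat curve requires the $\phi$ dependence of the angular
distributions. We know of no measurement of it in $\rho^+\rho^-$ or
$\rho^+\rho^0$, so the new tests cannot yet be applied there. We have not
estimated their statistical reach. The curve lies where the two large
rates are suppressed, so that large samples will be needed, and
non-$\rho\rho$ waves will dilute Eq.~(\ref{fourpi}). The inequalities are
also one-sided: a small positive $y$ common to all polarizations does not
violate them, although it does break the sum rules. As in any test based
on rates, the $B^+$ and $B^0$ samples must be correctly normalized to
each other. Finally, known isospin breaking, such as $\rho$--$\omega$
mixing \cite{GZ}, counts as part of the signal.

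In summary, a search for $\Delta I=5/2$ in $B\to\rho\rho$ need not rely
on an accidentally flat triangle, or on any knowledge of the $I=1$
amplitudes. The inequality to test is $c\le a+b$, as a function of the
decay angles. It is the complete isospin constraint on the
mass-integrated distributions, it is saturated along a curve at equal
masses, and its violation gives the optimal bound of Eq.~(\ref{bound}).
At equal masses it is supplemented by four sum rules, and it extends to
four-pion event counts through Eq.~(\ref{fourpi}). We encourage
experiments to report all six angular coefficients of the three
$\rho\rho$ modes, separately for $B$ and $\bar B$ and in a common mass
window.

\end{document}
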